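\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\alph*)}

\newcommand{\irr}[1]{\operatorname{Irr}(#1)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
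\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tG}{\tilde{\mathbf{G}}}
\newcommand{\tL}{\tilde{\mathbf{L}}}

\begin{document}

\title{The height zero theorem for $\theta$-blocks without extendibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Height Zero Conjecture, $\theta$-blocks, character triples}
\subjclass[2020]{Primary 20C20; Secondary 20C15, 20C25}

\begin{abstract}
Let $N$ be a normal subgroup of a finite group $G$, let $\theta\in\irr N$ be $G$-invariant, and let $B_\theta$ be a $\theta$-block in the sense of N.~Rizo, with $\theta$-defect group $D_\theta/N$. The height zero theorem for $B_\theta$ is known when $\theta$ extends to $D_\theta$. We remove this hypothesis. If $e_\theta$ is the ramification of $\theta$ in the centre of $D_\theta/N$, we prove that $D_\theta/N$ is abelian if and only if $(\chi(1)/\theta(1))_p=e_\theta|G:D_\theta|_p$ for all $\chi\in B_\theta$. We also determine the least height in every $\theta$-block. Finally, for every prime, we show that equal heights in $B_\theta$ do not force the characters of $D_\theta$ over $\theta$ to have equal degrees. This disproves the remaining half of a statement considered by G.~Malle and G.~Navarro.
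\end{abstract}

\maketitle

\section{Introduction}

Brauer's Height Zero Conjecture is now a theorem. The ``if'' direction was proved by R.~Kessar and G.~Malle \cite{KM}, after a reduction by T.~R.~Berger and R.~Kn\"orr \cite{BK}. The ``only if'' direction was proved by L.~Ruhstorfer \cite{Ru} for $p=2$, and by G.~Malle, G.~Navarro, A.~A.~Schaeffer Fry and P.~H.~Tiep \cite{MNST} for odd $p$. It depends on the Gluck--Wolf--Navarro--Tiep theorem (\cite{GW}, \cite{NT}), which concerns the characters lying over a fixed character of a normal subgroup.

N.~Rizo \cite{Ri} found a common framework for these two theorems. Fix a prime $p$, let $N\nor G$, and let $\theta\in\irr N$ be $G$-invariant. She partitioned $\irr{G|\theta}$ into $\theta$-blocks $B_\theta$, each with a conjugacy class of $\theta$-defect groups $D_\theta/N$. Her Conjecture~A states that, \emph{if $\theta$ extends to $D_\theta$}, then $(\chi(1)/\theta(1))_p=|G:D_\theta|_p$ for all $\chi\in B_\theta$ exactly when $D_\theta/N$ is abelian. Using work of Malle and Navarro \cite{MN} and of B.~Sambale \cite{Sa}, she proved that this is equivalent to Brauer's conjecture. Hence it is now a theorem too. It gives no information about $D_\theta/N$ when $\theta$ does not extend: by a result of M.~Murai \cite{Mu}, no character of $B_\theta$ then satisfies the equality.

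\medskip

Our purpose is to prove a height zero theorem for all $\theta$-blocks. Write $A_\theta/N=\zent{D_\theta/N}$. Since this group is abelian, all the characters in $\irr{A_\theta|\theta}$ have the same degree, which we write as $e_\theta\,\theta(1)$.

\begin{thmA}
Let $G$ be a finite group, let $N\nor G$, and let $\theta\in\irr N$ be $G$-invariant. Let $B_\theta$ be a $\theta$-block with $\theta$-defect group $D_\theta/N$. Then $e_\theta|G:D_\theta|_p$ divides $\chi(1)/\theta(1)$ for every $\chi\in B_\theta$, and
$$(\chi(1)/\theta(1))_p=e_\theta\,|G:D_\theta|_p\quad\text{for all }\chi\in B_\theta$$
if and only if $D_\theta/N$ is abelian.
\end{thmA}

If $\theta$ extends to $D_\theta$, then $e_\theta=1$ and we recover Rizo's statement. A local correction such as $e_\theta$ cannot be avoided. Indeed, if $G/N$ is a $p$-group and $\theta$ is fully ramified in $G$, then $B_\theta$ consists of one character whether or not $G/N$ is abelian. The ``if'' direction of Theorem~A is in line with Dade's Projective Conjecture \cite{Da}. The ``only if'' direction has the following consequence, whose case $e=1$ is the Gluck--Wolf--Navarro--Tiep theorem.

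\begin{corB}
Let $\theta\in\irr N$ be $G$-invariant, let $P/N$ be a Sylow $p$-subgroup of $G/N$, and let $Y/N=\zent{P/N}$. Let $e\,\theta(1)$ be the degree of the characters in $\irr{Y|\theta}$. If $(\chi(1)/\theta(1))_p\le e$ for all $\chi\in\irr{G|\theta}$, then $P/N$ is abelian.
\end{corB}

Define the \textbf{$\theta$-height} $h(\chi)$ of $\chi\in B_\theta$ by $(\chi(1)/\theta(1))_p=|G:D_\theta|_p\,p^{h(\chi)}$. Our starting point is the following elementary extension of Murai's result, which may be known to experts.

\begin{thmC}
The least value of $p^{h(\chi)}$ for $\chi\in B_\theta$ is the least value of $\xi(1)/\theta(1)$ for $\xi\in\irr{D_\theta|\theta}$.
\end{thmC}

Malle and Navarro \cite{MN} asked whether the Eaton--Moret\'o conjecture \cite{EM} has a projective version. Theorem~C proves that version whenever $\theta$ does not extend to $D_\theta$, and it follows that the two conjectures are equivalent (Corollary~\ref{corEM}).

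\medskip

One might hope to go beyond Theorem~A by asking only for a common height. In \cite{MN}, for central $N$, Malle and Navarro considered the statement that all characters in $B_\theta$ have the same height if and only if all characters in $\irr{D_\theta|\theta}$ have the same degree. They observed that the ``if'' direction fails in $2.\mathsf A_8$. The other direction would contain the ``only if'' direction of Theorem~A. We show that it fails for every prime.

\begin{thmD}
Let $p$ be a prime and let $j\ge1$. There exist a solvable group $G$ with a unique $p$-block $B$, a central $p$-subgroup $Z$ and $\lambda\in\irr Z$ with the following property. All characters in $\irr{B|\lambda}$ have the same height, while for a defect group $D$ the characters in $\irr{D|\lambda}$ have $j+1$ different degrees.
\end{thmD}

The proof of Theorem~A uses the Height Zero theorem and the classification of finite simple groups. For a short list of groups we use the published character tables. Our reduction of the ``if'' direction adapts that of Berger and Kn\"orr. In the ``only if'' direction we use the Brou\'e--Puig construction, as Sambale does, but with a non-linear character of the defect group.

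\medskip

The paper is organized as follows. In Section~\ref{secprelim} we prove Theorem~C and collect some Clifford theory. In Section~\ref{secsplit} we describe the defect groups that can occur in a counterexample to Theorem~A. In Section~\ref{secred} we reduce to almost quasisimple groups, and in Section~\ref{secLie} we treat the groups of Lie type. Theorem~A and Corollary~B are proved in Section~\ref{secA}, and Theorem~D in Section~\ref{secD}.

\section{Preliminaries on $p$-blocks}\label{secprelim}

Our notation is that of \cite{Is} and \cite{Na}. Lattices are taken over a sufficiently large complete discrete valuation ring $\cO$ of residue characteristic $p$, and $f_B\in\cO G$ is the idempotent of the block $B$.

We use Chapter~9 of \cite{Na} freely. In particular, suppose that $B$ has defect group $D$ and covers a $G$-invariant block $b$ of $N\nor G$. Then $D\cap N$ is a defect group of $b$, and every character of $b$ lies under a character of $B$. If $G/N$ is a $p$-group, then $f_B=f_b$ and $G=DN$.

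\begin{thm}[\cite{KM}, \cite{MNST}, \cite{Ru}]\label{BHZ}
All irreducible characters of a block have height zero if and only if its defect groups are abelian.
\end{thm}

\begin{thm}[\cite{Kn}]\label{knorr}
Let $V$ be a vertex of an $\cO G$-lattice that affords an irreducible character in $B$. Then $\cent DV\le V\le D$ for some defect group $D$ of $B$.
\end{thm}

Until the end of Section~\ref{secA} we use the following notation. The group $Z$ is a central $p$-subgroup of $G$, $\lambda\in\irr Z$, and $B$ is a block of $G$ with defect group $D$. We write $A/Z=\zent{D/Z}$, and $e$ is the common degree of the characters in $\irr{A|\lambda}$.

For an irreducible character $\chi$ of any finite group $H$ we put $\delta(\chi)=|H|_p/\chi(1)_p$. Thus the height of $\chi\in\irr B$ is given by $p^{h(\chi)}=|D|/\delta(\chi)$. If $X$ is a $p$-subgroup containing $Z$, then $m(X)$ is the least degree in $\irr{X|\lambda}$, and $\delta(X)=|X|/m(X)$. Since $X$ is monomial, $\delta(X)$ is the largest order of a subgroup of $X$ that contains $Z$ and to which $\lambda$ extends. For $Z\le Y\le X$ we therefore have
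$$m(Y)\le m(X)\qquad\text{and}\qquad\delta(Y)\le\delta(X).$$
In particular, $e=m(A)\le m(D)$.

\begin{lem}\label{least}
The least value of $p^{h(\chi)}$ for $\chi\in\irr{B|\lambda}$ is $m(D)$. Equivalently, the largest value of $\delta(\chi)$ is $\delta(D)$.
\end{lem}

\begin{proof}
Let $K$ be a defect class of $B$, and choose $x\in K$ such that $D$ is a Sylow $p$-subgroup of $\cent Gx$. Then $x$ is $p$-regular, and its coefficient $c$ in $f_B$ is a unit. Also $|K|\chi(x)/\chi(1)$ is a unit for $\chi\in\irr B$, so $\chi(x)$ is $p^{h(\chi)}$ times a unit. If $\chi$ lies over $\lambda$, then restriction to $D\times\langle x\rangle$ shows that $\chi(x)\in m(D)\cO$. Hence $p^{h(\chi)}\ge m(D)$.

Conversely, let $\eta\in\irr{D|\lambda}$. Let $\varphi$ be the function on $\langle x\rangle$ with value $|\langle x\rangle|$ at $x$ and $0$ elsewhere. Then $\Theta=(\eta\times\varphi)^G$ is an $\cO$-linear combination of $\irr{G|\lambda}$. As $f_B$ is supported on $p$-regular elements,
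$$\Theta(f_B)=|G:D|\,c\,\eta(1).$$
The left side is an $\cO$-linear combination of the degrees of the characters in $\irr{B|\lambda}$. So one of these characters satisfies $p^{h(\chi)}\le\eta(1)$.
\end{proof}

We now recall Definition~4.1 of \cite{Ri}. Given a $\theta$-block $B_\theta$, there is an isomorphism of character triples from $(G,N,\theta)$ to some $(G^*,N^*,\theta^*)$ with $N^*$ central. It maps $B_\theta$ onto $\irr{B^*|\theta^*}$ for a block $B^*$, and it maps $D_\theta/N$ onto $D^*N^*/N^*$ for a defect group $D^*$ of $B^*$.

Let $\lambda^*$ be the restriction of $\theta^*$ to the Sylow $p$-subgroup of $N^*$. Then $\irr{B^*|\theta^*}=\irr{B^*|\lambda^*}$. Isomorphisms of triples preserve degree ratios in all intermediate subgroups. Hence $\theta$-heights become heights, the ratios $\xi(1)/\theta(1)$ for $\xi\in\irr{D_\theta|\theta}$ become the degrees in $\irr{D^*|\lambda^*}$, and $e_\theta$ becomes $e$.

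Theorem~C and the divisibility in Theorem~A now follow from Lemma~\ref{least}. We can write Theorem~C as
\begin{equation}\label{eqC}
\max\{\delta(\chi)\mid\chi\in B_\theta\}=\max\{\delta(\xi)\mid\xi\in\irr{D_\theta|\theta}\}.
\end{equation}
The rest of Theorem~A follows from the next statement, applied to $G^*$. Notice that $|G^*:\zent{G^*}|\le|G:N|$.

\begin{thm}\label{central}
We have $p^{h(\chi)}=e$ for all $\chi\in\irr{B|\lambda}$ if and only if $D/Z$ is abelian.
\end{thm}

The following lemma is our tool for induction.

\begin{lem}\label{cliff}
Let $Z\le N\nor G$ and let $\chi\in\irr{B|\lambda}$. For $\theta\in\irr N$ under $\chi$, let $T=G_\theta$, and let $B_\theta$ be the $\theta$-block of $T$ containing the Clifford correspondent of $\chi$. We can choose $\theta$, a $\theta$-defect group $D_\theta/N$ and a subgroup $Z\le X\le D$ so that the following hold.
\begin{enumerate}
\item Induction maps $B_\theta$ into $\irr{B|\lambda}$ and preserves $\delta$.
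\item $D_\theta=XN$. If $N\le U\le D_\theta$, then $X\cap U$ is a defect group of the unique block of $U$ covering the block of $\theta$.
\item $\chi$ is afforded by a relatively $X$-projective lattice.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~5.1(a) of \cite{Ri}, $B_\theta$ lies in a block $B_T$ of $T$, and $D_\theta\le EN$ for a defect group $E$ of $B_T$. The characters in $B_\theta$ induce irreducibly to $G$, so $B_T^G=B$ and (a) follows. Replacing $\theta$ by a conjugate, we may assume that $E\le D$. Put $X=E\cap D_\theta$, so that $D_\theta=XN$.

The block $b$ of $\theta$ is $T$-invariant, and $E\cap N$ is a defect group of $b$. Since $f_{B_T}f_b=f_{B_T}$, we have $\Br_E(f_b)\ne0$, and so $\Br_{X\cap U}(f_b)\ne0$. The block of $U$ covering $b$ has idempotent $f_b$, and its defect groups have order $|U:N||E\cap N|=|X\cap U|$. This proves (b).

Let $\psi$ be the Clifford correspondent. By the construction of $\theta$-blocks, there is a central extension $\pi:\hat T\to T$, containing $N$ as a normal subgroup, on which $\psi$ inflates to $\tau\psi^*$. Here $\tau$ extends $\theta$, and $\psi^*$ lies in a block of $\hat T/N$ with a defect group $\hat D/N$ such that $\pi(\hat D)=D_\theta$. A lattice affording $\psi^*$ is relatively $\hat D$-projective, and so is its tensor product with a lattice affording $\tau$. Thus $\psi$ is afforded by a relatively $D_\theta$-projective lattice. Its restriction to $D_\theta$ is relatively $X$-projective by (b). Inducing to $G$ gives (c).
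\end{proof}

\section{Split defect groups}\label{secsplit}

In this section we assume that $\lambda$ is faithful and that $m(D)=e$. We then say that $D$ is \textbf{split}, and we write $C=\cent DA$.

\begin{lem}\label{split}
\begin{enumerate}
\item $D=AC$, $A\cap C=\zent A$, and $D/C$ is abelian of order $e^2$.
\item $\lambda$ extends to $C$, so $C'\cap Z=1$. For each extension $\mu$, the function $\eta_\mu$ that equals $e\mu$ on $C$ and vanishes off $C$ is an irreducible character of $D$. Also, $(x,y)\mapsto\mu([x,y])$ defines a non-degenerate bimultiplicative form on $D/C$.
\item If $D/Z$ is not abelian, then $C'\ne1$ and $\irr{D|\lambda}$ contains a character of degree greater than $e$.
\item If $Z\le X\le D$ and $\delta(X)=\delta(D)$, then $C\le X$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $A/Z$ is abelian and $\lambda$ is faithful, the characters in $\irr{A|\lambda}$ are fully ramified over $\zent A$. So $e^2=|A:\zent A|$. Let $\eta\in\irr{D|\lambda}$ have degree $e$. Then $\eta_A$ is irreducible, so $C$ acts by scalars in a representation affording $\eta$. Hence $\lambda$ extends to $C$, and $[\zent A,D]\le Z\cap\ker\eta=1$. Thus $D/C$ embeds in $\operatorname{Hom}(A/\zent A,Z)$, and $|D:C|\le e^2=|AC:C|$. This proves (a).

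So $D$ is the central product of $A$ and $C$. Therefore $\irr{D|\lambda}$ consists of the characters $ac\mapsto\zeta(a)\gamma(c)$, where $\gamma\in\irr{C|\lambda}$ and $\zeta\in\irr A$ lie over the same character of $\zent A$. Furthermore, $[ac,a'c']=[a,a'][c,c']$. This gives (b). If $D/Z$ is not abelian, then neither is $C/Z$, and (c) follows on taking $\gamma$ to be the product of $\mu$ with a non-linear character of $C/Z$.

In (d), $\lambda$ has an extension $\nu$ to a subgroup $S\le X$ with $|D:S|=e$. Then $\nu^D$ is irreducible and equals some $\eta_\mu$. As $|\nu^D(c)|=\nu^D(1)$ for $c\in C$, we have $C\le S$.
\end{proof}

We refer to \cite{AKO} for fusion systems. A class function on $D$ is $\cF$-stable if it is constant on $\cF$-conjugacy classes.

\begin{lem}\label{fusion}
Let $\cF$ be a saturated fusion system on $D$ in which $Z$ is central.
\begin{enumerate}
\item If $A\le R\le D$, then $R\cap C$ is invariant under every automorphism of $R$ that centralizes $Z$.
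\item $C$ is strongly closed in $\cF$.
\item Some $\eta_\mu$ is $\cF$-stable.
\item If the $p'$-elements of $\Aut_\cF(D)$ act trivially on $D/C$, then all the characters of $D/C$ are $\cF$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A_R/Z=\zent{R/Z}$. Then $A_R=A(A_R\cap C)$ and $[A_R\cap C,R\cap C]\le Z\cap C'=1$. Hence $R\cap C=\cent R{A_R}$, which proves (a).

Let $R$ be an essential subgroup. The elements of $\Aut_\cF(R)$ that centralize $R/Z$ form a normal $p$-subgroup, which contains the automorphisms induced by $A$. Since $R$ is centric and radical, $A\le R$. Now (b) follows from (a) and Alperin's fusion theorem. The Sylow $p$-subgroup $\Aut_D(R)$ of $\Aut_\cF(R)$ centralizes $R/(R\cap C)$, and hence so does $\mathbf O^{p'}(\Aut_\cF(R))$. These groups and $\Aut_\cF(D)$ generate $\cF$, so (d) follows.

For (c), take a characteristic biset $\Omega$ of $\cF$ \cite[Proposition~5.5]{BLO}. This is a disjoint union of $(D,D)$-bisets $D\times_{(R,\varphi)}D$, with $\varphi:R\to D$ in $\cF$. The number $n=|\Omega|/|D|$ is prime to $p$, and twisting the action of a subgroup by a morphism of $\cF$ does not change the isomorphism type of $\Omega$. The pieces with $Z\not\le R$ have size divisible by $p|D|$. The union of the other pieces is $\{\omega\mid z\omega=\omega z\text{ for all }z\in Z\}$, and it inherits these properties. We replace $\Omega$ by this union.

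Tensoring a module affording $\eta_\mu$ with $\mathbb C\Omega$ over $\mathbb CD$ now gives an $\cF$-stable character of degree $ne$, all of whose constituents lie over $\lambda$. By the description of $\irr{D|\lambda}$ above, its restriction to $C$ is $e\rho$ for a character $\rho$ of degree $n$. So $\det\rho$ is constant on the $\cF$-classes in $C$, and it restricts to $\lambda^n$ on $Z$. A suitable power $\mu'$ of $\det\rho$ extends $\lambda$, and $\eta_{\mu'}$ is $\cF$-stable by (b).
\end{proof}

The case $e=1$ of the next result is the argument of \cite{Sa}.

\begin{pro}\label{star}
Let $\cF$ be the fusion system of $B$, and suppose that the $p'$-elements of $\Aut_\cF(D)$ act trivially on $D/C$. Then for every $\chi\in\irr{B|1_Z}$ there is a character in $\irr{B|\lambda}$ of degree $e\chi(1)$.
\end{pro}

\begin{proof}
Let $\eta$ be an $\cF$-stable character of $D$. For each $u\in D$, multiply the component of $\chi$ at the subsection $(u,b_u)$ by $\eta(u)$. By \cite{BP}, the result is a generalized character $\eta*\chi\in\mathbb Z\irr B$. It has degree $\eta(1)\chi(1)$. The components at non-conjugate subsections are orthogonal, so $[\eta*\chi,\eta*\chi]=[(\eta\bar\eta)*\chi,\chi]$.

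Take $\eta=\eta_\mu$ as in Lemma~\ref{fusion}(c). Then $\eta\bar\eta$ is the regular character of $D/C$. By Lemma~\ref{fusion}(d),
$$[\eta*\chi,\eta*\chi]=\sum_{\nu\in\irr{D/C}}[\nu*\chi,\chi],$$
and each $\nu*\chi$ is irreducible.

Suppose that $\nu*\chi=\chi$, and let $a\in A$. The subsection of $aZ$ is a major subsection for the block of $G/Z$ containing $\chi$. By a theorem of Brauer \cite{Br}, the component of $\chi$ at a major subsection is not zero. This component inflates to the sum of the components of $\chi$ at the subsections of the elements of $aZ$. Hence $\nu(a)=1$. Since $D=AC$, we get $\nu=1$.

Thus $\eta*\chi$ has norm $1$ and positive degree, so it is irreducible. It lies over $\lambda$ by construction.
\end{proof}

\section{A minimal counterexample}\label{secred}

From now on $(G,Z,\lambda,B)$ is a counterexample to Theorem~\ref{central} with $|G:\zent G|$ as small as possible. So Theorem~A holds for every triple $(T,N,\theta)$ with $|T:N|<|G:\zent G|$. There are two possibilities.

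\smallskip
\emph{Case I.} $D/Z$ is abelian, and $\delta(\chi)<\delta(D)$ for some $\chi\in\irr{B|\lambda}$.

\emph{Case II.} $D/Z$ is not abelian, and $p^{h(\chi)}=e$ for all $\chi\in\irr{B|\lambda}$.
\smallskip

In both cases $m(D)=e$, by Lemma~\ref{least}. Factoring out $\ker\lambda$, we may assume that $\lambda$ is faithful.

We may also assume that $Z$ is the Sylow $p$-subgroup $Z_1$ of $\zent G$. In Case~I, replace $\lambda$ by the character $\lambda_1$ of $Z_1$ under $\chi$. In Case~II, let $\lambda_1$ lie under a character of $\irr{D|\lambda}$ of degree greater than $e$, which exists by Lemma~\ref{split}(c). The least degree in $\irr{D|\lambda_1}$ is $e$, by Lemma~\ref{least}. So $D/Z_1$ is not abelian, and the invariant $e$ is unchanged. In either case we then factor out $\ker\lambda_1$. By minimality, the centre of the quotient is the image of $\zent G$.

Thus $D$ is split, and we keep the notation of Section~\ref{secsplit}.

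\begin{pro}\label{red}
The group $G$ has a normal quasisimple subgroup $L$ with $\cent GL=\zent G$. Writing $Q=D\cap L$, the following hold.
\begin{enumerate}
\item $G=\langle D^G\rangle\zent G$. In Case~I, $G=L\zent G$.
\item $B$ covers a unique block $b$ of $L$, with defect group $Q$, and $D'\le QZ$. If $Q$ is a Sylow $p$-subgroup of $L$, then $D$ is a Sylow $p$-subgroup of $G$.
\item There are $a,a'\in A\cap Q$ with $[a,a']\ne1$.
\item $|Q:Q\cap Z|>p^2$.
\end{enumerate}
\end{pro}

\begin{proof}[Proof in Case I]
Clearly $G$ is not abelian. Let $N$ be a maximal normal subgroup containing $\zent G$, and suppose that $N>\zent G$. Apply Lemma~\ref{cliff} to $\chi$, and let $\xi\in\irr{D_\theta|\theta}$. The group $D_\theta/N$ is abelian, so minimality gives $\delta(\chi)=\delta(\xi)$.

Suppose first that $D_\theta<G$. Then minimality and Lemma~\ref{cliff}(b) give $\delta(\xi)=\delta(X)$. By Lemma~\ref{cliff}(c) and Theorem~\ref{knorr}, some conjugate of $X$ contains a subgroup $V$ with $\cent DV\le V\le D$. Since $D/Z$ is abelian, commutation defines a non-degenerate form on $D/\zent D$. Hence
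$$\delta(V)^2=|V||\zent V|=|V||\cent DV|=|D||\zent D|=\delta(D)^2.$$
So $\delta(\chi)=\delta(X)\ge\delta(D)$, a contradiction.

If $D_\theta=G$, then $|G:N|=p$ and $\chi$ extends $\theta$. By minimality, $\delta(\chi)=p\,\delta(\theta)=p\,\delta(D\cap N)\ge\delta(D)$, again a contradiction.

So $G/\zent G$ is simple, and we take $L=G'$. Then $A=D=QZ$, and this group is not abelian by Theorem~\ref{BHZ}. This proves (a), (b) and (c).

Suppose that $|D:Z|=p^2$. Then $\delta(D)=p|Z|$, so $\chi(1)_p=|G:Z|_p$. Take an $\cO$-linear endomorphism of trace $1$ of a lattice affording $\chi$. Its relative trace from $Z$ to $G$ is the unit $|G:Z|/\chi(1)$. Thus the lattice is relatively $Z$-projective, contrary to Theorem~\ref{knorr}. This proves (d).
\end{proof}

\begin{proof}[Proof in Case II]
We proceed in steps.

\smallskip
\emph{Step 1. Every block of a normal subgroup covered by $B$ is $G$-invariant.} This follows from minimality and the Fong--Reynolds theorem \cite[Theorem~9.14]{Na}. Consequently $U=(D\cap U)V$ whenever $V\le U$ are normal in $G$ and $U/V$ is a $p$-group.

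\smallskip
\emph{Step 2. $G=\langle D^G\rangle\zent G$.} Let $N$ be the right-hand side, and let $b_0$ be the block of $N$ covered by $B$. Every $\theta\in\irr{b_0|\lambda}$ lies under some $\chi\in\irr{B|\lambda}$. In Lemma~\ref{cliff} we have $D_\theta=N$, so $\delta(\theta)=\delta(D)$ by \eqref{eqC}. Hence $b_0$ is also a counterexample, and $N=G$.

\smallskip
\emph{Step 3. If $\zent G<N\nor G$, then $D'\le N$.} Apply Lemma~\ref{cliff} to any $\chi\in\irr{B|\lambda}$, and let $\xi\in\irr{D_\theta|\theta}$ have least degree. All $\psi\in B_\theta$ satisfy $\delta(\psi)=\delta(D)$. By \eqref{eqC} and Lemma~\ref{least},
$$\delta(D)=\delta(\xi)\le\delta(X)\le\delta(D).$$
So $C\le X$ by Lemma~\ref{split}(d). Let $A_1=A\cap X$. Then $|A:A_1|=|D:X|$, and
$$m(A_1)\ge e/|A:A_1|=m(X).$$

Let $U=A_1N$, so that $U/N$ is central in $D_\theta/N$. Let $\xi'$ be an irreducible constituent of $\xi_U$. Its block has defect group $X\cap U\ge A_1$, so Lemma~\ref{least} gives
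$$\xi'(1)_p\ge|U:X\cap U|_p\,m(A_1)\ge|D_\theta:X|_p\,m(X)=\xi(1)_p.$$
As $D_\theta/U$ is a $p$-group, $\xi_U$ is irreducible. Hence $\xi(1)=e_\theta\,\theta(1)$, and $p^{h(\psi)}=e_\theta$ for all $\psi\in B_\theta$. By minimality $D_\theta/N$ is abelian. Thus $C'\le N$, and $D'=A'C'\le N$.

\smallskip
\emph{Step 4. There is a $p'$-element $y\in\norm GD$ that acts non-trivially on $D/C$, and $[A,y]$ is not abelian.} If there is no such $y$, then by Proposition~\ref{star} the block of $G/Z$ contained in $B$ has only characters of height zero. So $D/Z$ is abelian by Theorem~\ref{BHZ}, a contradiction. By coprime action, $A/\zent A\cong D/C$ is the orthogonal direct product of its $y$-fixed points and $[A/\zent A,y]$. The commutator form is therefore non-degenerate on the second factor, which is not trivial.

\smallskip
\emph{Step 5. $G/\zent G$ has a unique minimal normal subgroup $N/\zent G$, which is non-abelian of order divisible by $p$.} Since $D'\not\le\zent G$, Step~3 shows that $N/\zent G$ is unique and is not a $p'$-group.

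Suppose that it is a $p$-group, and let $R=\mathbf O_p(G)$. Then $\mathbf F^*(G)=R\zent G$, so $\cent GR=\zent R\zent G$. As $\cent G{R/Z}/\cent GR$ is a $p$-group, we get $A\le\cent G{R/Z}\le R\zent G$. Thus $A\le R$, and $R\cap C\nor G$ by Lemma~\ref{fusion}(a). Now $D$ centralizes $R/(R\cap C)\cong D/C$. By Step~2 so does $G$, which contradicts Step~4.

\smallskip
\emph{Step 6. Conclusion.} We have $N=\mathbf F^*(G)=L_1\cdots L_t\zent G$, where $G$ permutes the components $L_i$ transitively. Let $Q_i=D\cap L_i$. By Step~1, the $Q_i$ are $G$-conjugate and $D\cap N=Q_1\cdots Q_tZ$. They are not central, by Step~3. Since $[A,Q_i]\le Z$, the group $A$ lies in $K=\bigcap_i\norm G{L_i}$. By the Schreier conjecture, $K/N$ is solvable.

Let $U/V$ be a chief factor of $G$ between $N$ and $K$. If it is a $p'$-group, then $D\cap U=D\cap V$. If it is a $p$-group, then $D$ centralizes it by Steps~1 and~3, and so $G$ centralizes it by Step~2. By coprime action, $y$ centralizes $(D\cap K)/(D\cap N)$. Hence $[A,y]\le N$.

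Choose non-commuting $a,a'\in[A,y]$, and write them as products in $Q_1\cdots Q_tZ$. For some $i$, their factors $a_i,a_i'\in Q_i$ satisfy $1\ne[a_i,a_i']=[a,a_i']\in Z$. So each $Q_j$ contains elements $u,v$ with $1\ne[u,v]\in Z$. If $d\in D$ does not normalize $L_j$, then $[u,v^d]=1$. But $v^d\in vC$, so Lemma~\ref{split}(b) gives $\lambda([u,v])=\mu([u,v^d])=1$, which is false. Hence $D\le K$, and $t=1$ by Step~2.

Put $L=L_1$. Then $[A,y]=[A,y,y]\le[N,G]=L$, which proves (c). Parts (a) and (b) follow from Steps~1--3 and the solvability of $G/L$.

Finally, suppose that $|Q:Q\cap Z|=p^2$. Then $\cent Q{\langle a,a'\rangle}=Q\cap Z$, so $C'\le C\cap QZ=Z$. This contradicts Lemma~\ref{split}(b) and (c), and proves (d).
\end{proof}

\section{Groups of Lie type}\label{secLie}

In this section we suppose that $L$ is a central quotient of $\bG^F$, where $\bG$ is a simple simply connected algebraic group in characteristic different from $p$ and $F$ is a Steinberg endomorphism. We shall reach a contradiction.

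Let $\hat b$ be the block of $\bG^F$ containing $b$, and let $\hat Q$ be a defect group of $\hat b$ that maps onto $Q$. We lift $a,a'$ to elements of $\hat Q$ with the same names. Then
\begin{equation}\label{eqram}
[a,\hat Q]\le\zent\bG,\qquad[a',\hat Q]\le\zent\bG,\qquad[a,a']\ne1.
\end{equation}
By Proposition~\ref{red}(d), $|\hat Q|>p^3$. Since $p$ divides $|\zent\bG^F|$, the map $F$ is a Frobenius endomorphism for some $\FF_q$-structure, and one of the following holds:
\begin{itemize}
\item $\bG^F=\SL_n^\varepsilon(q)$ and $p\mid q-\varepsilon$;
\item $p=2$, and $\bG$ has type $B_n$, $C_n$, $D_n$ or $E_7$, with $\bG^F\ne{}^3D_4(q)$;
\item $p=3$, $\bG^F=E_6^\varepsilon(q)$ and $3\mid q-\varepsilon$.
\end{itemize}
Let $s\in\bG^{*F}$ be a semisimple $p'$-element with $\irr{\hat b}\subseteq\cE_p(\bG^F,s)$. We fix a regular embedding $\bG\le\tG$, and write $\tL=\bL\zent\tG$ for a Levi subgroup $\bL$ of $\bG$. The next theorem holds for all connected reductive groups.

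\begin{thm}[\cite{BR}, \cite{BDR}]\label{BDR}
Let $\bL$ be an $F$-stable Levi subgroup whose dual contains $\cent{\bG^*}s$. Up to sign, Lusztig induction is a bijection $\cE_p(\bL^F,s)\to\cE_p(\bG^F,s)$ that preserves blocks, and corresponding blocks have a common defect group.
\end{thm}

By the degree and character formulas for Lusztig induction, this bijection preserves $\delta$ and the underlying character of $\zent\bG^F$.

In the following lemma, $d$ is the order of $q$ modulo $p$, or modulo $4$ if $p=2$.

\begin{lem}\label{torus}
Let $\bK$ be simple and simply connected, with a Frobenius endomorphism $F$ over $\FF_q$, and suppose that $p$ divides $|\zent\bK^F|$. Let $\bS$ be a Sylow $d$-torus, and let $S$ be the Sylow $p$-subgroup of $\bS^F$. Suppose that $x,y\in\bK$ do not commute, are $F$-fixed modulo $\zent\bK$, and centralize $S$ modulo $\zent\bK$. Then either $p=2$, $\bK=\SL_2$ and $(q^2-1)_2=8$, or $p=3$, $\bK=\SL_3$ and $(q^2-1)_3=3$.
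\end{lem}

\begin{proof}
We have $d\le2$. Choose $\epsilon=\pm1$ with $p^k=(q-\epsilon)_p\ge3$. There is a maximal torus $\bT$ on which $F$ acts as $\epsilon q\sigma$, where $\sigma$ is a symmetry of the Dynkin diagram. We may take $\bS=(\bT^\sigma)^\circ$, and then $S$ is the $p^k$-torsion of $\bS$. By the hypothesis on the centre, $\sigma=1$ unless $p=2$, $\sigma$ has order $2$, and $\bK$ has type $A_{2n-1}$ or $D_n$. So the restrictions of the roots to $\bS$ form an irreducible reduced root system $R$. Its coroots are cocharacters of $\bS$, and its Weyl group is $W(\bT)^F$.

Since $p^k\ge3$, no root is trivial on $S$. Hence $\bT$ is the connected centralizer of $S\zent\bK$, and $x,y$ normalize $\bT$. One of them induces an element $w\ne1$ of $W(\bT)^F$. Every $\alpha\in R$ agrees with $w\alpha$ on $S$, so
$$\langle\alpha-w\alpha,\gamma^\vee\rangle\equiv0\pmod{p^k}\qquad\text{for all }\alpha,\gamma\in R.$$
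The short roots span, so we may choose $\alpha$ short with $w\alpha\ne\alpha$. Then $\langle\alpha-w\alpha,\alpha^\vee\rangle\in\{1,2,3,4\}$, and therefore $p^k$ is $3$ or $4$.

If $p^k=4$, then $w\alpha=-\alpha$, and all $\langle\alpha,\gamma^\vee\rangle$ are even. As $\alpha$ is short, $R$ has rank $1$.

If $p^k=3$, then $R$ is simply laced, and $\alpha,w\alpha$ span a plane. For $\gamma$ outside this plane we have $|\langle\alpha-w\alpha,\gamma^\vee\rangle|\le2$, so $\gamma$ is orthogonal to $\alpha-w\alpha$. In an irreducible root system, the roots outside a proper subspace span the whole space. So $R$ has type $A_2$.
\end{proof}

\begin{lem}\label{levi}
Suppose that $\hat Q$ is a Sylow $p$-subgroup of $\bL^F$ for an $F$-stable Levi subgroup $\bL\le\bG$. Then $p\le3$, and $q$ is not a $p$-th power. Moreover, $[\bL,\bL]$ has a direct factor $\bH\cong(\SL_p)^t$, whose components are permuted cyclically by $F$, such that the following hold.
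\begin{enumerate}
\item $p\nmid t$, the group $P=\hat Q\cap\bH$ is extraspecial of order $p^3$, and $\zent P=\zent\bH^F\le\zent\bG$.
\item If $g\in\tL^F$ centralizes $a$ and $a'$ modulo $\zent\bG$, then $g\in P\cent\tL\bH$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $[\bL,\bL]$ is simply connected. So it is the direct product of groups $\bH_i$, each of which is the product of an $F$-orbit of simple components. An element $g\in\tL$ has components $g_i\in\bH_i$, which are defined modulo $\zent{\bH_i}$. We have $[a,a']=\prod_i[a_i,a_i']$. Choose $i$ with $[a_i,a_i']\ne1$, and put $\bH=\bH_i$ and $P=\hat Q\cap\bH$. Then $[a_i,a_i']$ is a non-trivial $p$-element of $\zent\bH^F$. By \eqref{eqram}, $a_i$ and $a_i'$ centralize $P$ modulo $\zent\bH$.

Let $\bK$ be one of the $t$ components of $\bH$. Projection identifies $\bH^F$ with $\bK^{F^t}$, and Lemma~\ref{torus} applies to $(\bK,F^t)$. Thus $p\le3$, $\bK=\SL_p$, and $(q^{2t}-1)_p$ is $8$ or $3$ respectively. It follows that $p\nmid t$ and that $q$ is not a $p$-th power. Also, $P$ is extraspecial of order $p^3$, with $\zent P=\zent\bH^F$ and $\cent\bH P=\zent\bH$.

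Suppose that $h\in\bH$ is $F$-fixed modulo $\zent\bH$ and centralizes $P$ modulo $\zent\bH$. Then $[h,P]\le\zent P$. So $h$ induces an inner automorphism of $P$, and $h\in P\zent\bH$. This applies to $a_i$ and $a_i'$, which therefore generate $P$ modulo $\zent\bH$. Hence $\zent P=[a,P]\le\zent\bG$. It now applies also to $g_i$ for $g$ as in (b), and this proves (b).
\end{proof}

\begin{pro}\label{defect}
The group $\bG$ is not of type $A$. The centralizer $\cent{\bG^*}s$ is a proper Levi subgroup of $\bG^*$, and $\hat Q$ is a Sylow $p$-subgroup of $\bL^F$ for a dual Levi subgroup $\bL$.
\end{pro}

\begin{proof}
Suppose that $\bG^F=\SL_n^\varepsilon(q)$. As $p\mid q-\varepsilon$, the defect groups of $\GL_n^\varepsilon(q)$ are Sylow $p$-subgroups of centralizers of semisimple $p'$-elements (\cite{FS}, \cite{Bro}). So $\hat Q$ is a Sylow $p$-subgroup of some $\bL^F$. In Lemma~\ref{levi}, the group $\bH$ contains a non-trivial scalar matrix. Hence $n=pt$ and $\bH=[\bL,\bL]$. Then $|\bL^F:\bH^F|=|((\varepsilon q)^t-1)/(\varepsilon q-1)|$ is prime to $p$. So $|\hat Q|=p^3$, which is false.

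In the other types $|\zent\bG|$ is a power of $p$, so $\cent{\bG^*}s$ is connected. Let $\bL$ be dual to the smallest Levi subgroup $\bL^*$ containing it. By Theorem~\ref{BDR}, we may assume that $\hat Q$ is a defect group of a block $c$ in $\cE_p(\bL^F,s)$. In particular, $[\bL,\bL]$ contains the non-trivial central element $[a,a']$.

Assume first that $\bG$ is classical or that $\bL<\bG$. If $p=2$, then $\bL$ has only classical components, since a component $E_6$ has no central involution. If $p=3$, then $\bL$ has type $2A_2$, $2A_2+A_1$ or $A_5$, these being the proper Levi subgroups of $E_6$ whose derived subgroup contains $\zent\bG$. In either case $\cent{\bG^*}s$ is a Levi subgroup, so it equals $\bL^*$. Thus $c$ is the product of a linear character and a unipotent block.

The principal block is the only unipotent block of $[\bL,\bL]^F$. For $p=2$, see \cite[Theorem~21.14]{CE} and \cite{En}. For $p=3$ this follows from \cite{FS}, since each factor is either $\SL_2(q)$ or a special linear or unitary group whose centre has order divisible by $3$. Hence $c$ has maximal defect. Lemma~\ref{levi} shows that $\bL<\bG$, and the proposition holds in this case.

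It remains to exclude the quasi-isolated blocks of $E_6^\varepsilon(q)$ and $E_7(q)$. The principal block is excluded by Lemma~\ref{levi}. The other unipotent blocks with non-abelian defect groups are described in \cite{En}; they come from Levi subgroups of type $D_4$ and $E_6$ respectively. Here $\hat Q$ has a normal subgroup $S$ of index $p$, which is the Sylow $p$-subgroup of a $d$-torus of rank $p-1$. The group $\hat Q$ acts on $S$ through an element of order $p$ of the relative Weyl group, so $[S,\hat Q]$ has index $p$ in $S$. One of $a,a'$ lies outside $S$, and hence $[S,\hat Q]\le\zent\bG$. So $|\hat Q|\le p^3$, which is false.

Now let $s\ne1$. By \cite[Tables~3 and~4]{KM}, $\cE_p(\bG^F,s)$ is a single block, and $\cent{\bG^*}s$ has type $A_5+A_1$ in $E_6$ and type $A_5+A_2$ in $E_7$. In $E_6$ this block is labelled by a Sylow $d$-torus. By \cite[Theorem~1.2]{KM}, $\hat Q$ contains the Sylow $3$-subgroup of such a torus, contrary to Lemma~\ref{torus}.

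In $E_7$, choose an $F$-stable Levi subgroup $\bM^*$ of $\cent{\bG^*}s$, of type $(A_3+A_1)+A_1$, that contains a Sylow $2$-subgroup of $\cent{\bG^*}s^F$. It is a Levi subgroup of $\bG^*$, because the lattice $A_5+A_2$ has index $3$ in $E_7$, while $A_3+2A_1$ has discriminant $16$. Let $\bM\le\bG$ be dual to it, and let $u$ be the central involution of a component $A_1$ of $\bM$. Then $\bJ=\cent\bG u$ has type $A_1+D_6$ and contains $\bM$.

Consider the Lusztig series of $\bJ^F$ determined by $s\in\zent{\bM^*}$. Since $\bJ$ is classical, the argument above shows that the blocks of this series have defect groups containing a Sylow $2$-subgroup of $\bM^F$. These blocks induce to $\hat b$, by \cite[Theorem~3.2]{BM}. On the other hand, $|\hat Q|=|\cent{\bG^*}s^F|_2=|\bM^F|_2$ by \cite[Lemma~2.6]{KM}. So $\hat Q$ is conjugate to a Sylow $2$-subgroup of $\bM^F$. In Lemma~\ref{levi} we must have $t=1$. But the central involution of a root subgroup $\SL_2$ is not central in $\bG$. This contradiction completes the proof.
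\end{proof}

\begin{pro}\label{noLie}
The group $L$ is not a central quotient of $\bG^F$.
\end{pro}

\begin{proof}
Take $\bL$ as in Proposition~\ref{defect}, and $\bH,P,t$ as in Lemma~\ref{levi}. Write $\zent P=\langle z\rangle$.

Suppose first that $G=L\zent G$. Let $\hat Z$ be the Sylow $p$-subgroup of $\zent\bG^F$, and let $\hat\lambda\in\irr{\hat Z}$ be the inflation of $\lambda_{Z\cap L}$. Restriction to $L$ identifies $\irr{B|\lambda}$ with $\irr{\hat b|\hat\lambda}$ and preserves heights. Also $D/Z\cong\hat Q/\hat Z$, with the same value of $e$. By Theorem~\ref{BDR}, the corresponding block of $\bL^F$ is a counterexample. This contradicts minimality.

So we are in Case~II, and by Proposition~\ref{red}(a) some element of $D$ induces an outer automorphism of $L$. The group $\bar D=D/Z$ acts faithfully on $L$, and hence on $\bG^F$. It normalizes $\hat Q$ and centralizes $a,a'$ modulo $\zent\bG$.

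We claim that $\bar D$ consists of inner-diagonal automorphisms. Since $q$ is not a $p$-th power, this is clear unless $\bG$ has type $D_n$ with $n\ge4$ (see \cite[Theorem~2.5.12]{GLS}). In that case the image of $\bL$ in $\SO_{2n}$ has the form $\SO_{2m}\times\prod_i\GL_{n_i}$. If $\bH$ came from a factor $\SO_4$, then $t=1$ and $z$ would not be central in $\bG$. So $\bH$ comes from $t$ factors $\GL_2$, and the $(-1)$-eigenspace of $z$ has dimension $4t$. Hence $n=2t\ge6$, $\bH=[\bL,\bL]$, and $z$ maps to $-1\in\SO_{2n}$. By Lemma~\ref{levi}(b), $\hat Q'=\langle z\rangle$, so both $F$ and $\bar D$ fix $z$. The graph automorphism moves $z$, and the claim follows.

Let $\tilde D$ be the Sylow $p$-subgroup of the preimage of $\bar D$ in $\tG^F$. Since $\Br_D(f_b)\ne0$, some $p'$-element of $\cent LD$ has a unit coefficient in $f_b$. Its preimages of $p'$-order in $\bG^F$ have unit coefficients in $f_{\hat b}$, and their number is prime to $p$. So $\tilde D$ centralizes one of them, and $\Br_{\tilde D}(f_{\hat b})\ne0$. Hence $\tilde D$ lies in a defect group of a block of $\tG^F$ covering $\hat b$.

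Apply Theorem~\ref{BDR} to $\tG$. After replacing $\bL$ by a $\tG^F$-conjugate, we may assume that $\tilde D\le\tL^F$. The group $\hat Q$ is still a Sylow $p$-subgroup of $\bL^F$, and we choose $\bH$ and $P$ for this $\bL$. By Lemma~\ref{levi}(b),
$$\tilde D\le P\cent\tL\bH.$$

In type $D_n$ we have $\cent\tL\bH=\zent\tL$. So $\tilde D'\le\langle z\rangle$, and $D/Z$ is abelian. This is a contradiction.

In the other types $|\zent\bG|=p$, so $\bL^F\zent\tG^F$ has index $p$ in $\tL^F$. As $\bar D$ contains an outer automorphism, $\tilde D$ is a Sylow $p$-subgroup of $\tL^F$. The outer diagonal automorphism group of $\bH^F$ has order $p$, so the whole of $\tL^F$ induces inner automorphisms on $\bH^F$.

By Lang's theorem, choose $h\in\bH$ and $c\in\zent\tG$ with $h^{-1}F(h)=z$ and $c^{-1}F(c)=z^{-1}$. Then $hc\in\tL^F$, so $h\in\bH^F\zent\bH$. Thus $z\in(F-1)\zent\bH$. But $\zent\bH$ is a transitive permutation module of dimension $t$ for $\langle F\rangle$ over $\FF_p$, and $z$ is a non-zero multiple of the sum of the basis. Since $p\nmid t$, this is impossible.
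\end{proof}

\section{Theorem A and Corollary B}\label{secA}

We need one more result. It is immediate from the lists of simple groups with a proper strongly closed subgroup, obtained by R.~Foote \cite{Fo} and by R.~Flores and R.~Foote \cite{FF}.

\begin{thm}\label{foote}
If a Sylow $p$-subgroup $P$ of a finite simple group is not abelian, then every non-trivial strongly closed subgroup of $P$ contains $\zent P$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{central} and Theorem A]
We continue with the minimal counterexample. Let $S=L/\zent L$, and let $\bar Q\cong Q/(Q\cap Z)$ be the image of $Q$ in $S$. By Proposition~\ref{red}, $p$ divides $|\zent L|$, $|\bar Q|>p^2$, and $\zent{\bar Q}$ is not cyclic.

Suppose that $S=\mathsf A_n$. For $n\le7$ the relevant Sylow subgroups have order $p^2$ or are dihedral of order $8$, which is impossible. So $p=2$ and $L=2.\mathsf A_n$. Then $\bar Q=P\cap\mathsf A_{2w}$, where $P$ is a Sylow $2$-subgroup of $\mathsf S_{2w}$ and $w\ge3$. Let $\tau_1,\dots,\tau_w$ be the transpositions in $P$. The even products of the $\tau_i$ lie in $\bar Q$, and their centralizer in $\mathsf S_{2w}$ is $\langle\tau_1,\dots,\tau_w\rangle$. So the elements of $\zent{\bar Q}$ have the form $\prod_{i\in I}\tau_i$, with $|I|$ even and $I$ a union of orbits of a Sylow $2$-subgroup of $\mathsf S_w$. At most one orbit has odd length, so two such sets $I,J$ meet in an even number of points. Lifts of the two elements have commutator $(-1)^{|I||J|-|I\cap J|}=1$. This contradicts $[a,a']\ne1$.

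So $S$ is not alternating. We claim that $\bar Q$ is a Sylow $p$-subgroup of $S$. If $S$ is of Lie type in characteristic $p$, this follows from \cite{Hu}, applied to $L/(L\cap Z)$. Otherwise, by Proposition~\ref{noLie} and the list of Schur multipliers \cite[Section~6.1]{GLS}, $S$ is one of the following groups:
$$\begin{array}{ll}
p=2:&M_{12},\ M_{22},\ J_2,\ HS,\ Suz,\ Ru,\ Fi_{22},\ Co_1,\ B,\ U_4(3),\ O_7(3);\\[2pt]
p=3:&M_{22},\ J_3,\ McL,\ Suz,\ O'N,\ Fi_{22},\ Fi_{24}',\ L_3(4),\ U_6(2),\ {}^2E_6(2).
\end{array}$$
The character tables of these groups and of their covers with centre of $p'$-order are known (\cite{Atlas}, \cite{Bre}). A $p$-block of one of them that is not of maximal defect has defect at most $2$, or else $p=2$, the defect is $3$ and there is a character of positive height. In the last case the defect group is non-abelian of order $8$, so it has cyclic centre. The claim follows.

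Next we show that $\bar Q$ is abelian. This is clear in Case~I. In general, $D$ is a Sylow $p$-subgroup of $G$ by Proposition~\ref{red}(b), and we apply Lemma~\ref{fusion}(b) to the fusion system of $G$. So the image $\bar C$ of $C\cap Q$ is strongly closed in $\bar Q$ with respect to $S$. The group $\bar Q/\bar C$ is abelian, and the image of $a$ lies in $\zent{\bar Q}\setminus\bar C$. By Theorem~\ref{foote}, $\bar Q$ is abelian.

In characteristic $p$ this would force $S$ to be $L_2(4)\cong\mathsf A_5$ or $L_2(9)\cong\mathsf A_6$, because $p$ divides the Schur multiplier. In the list above, the only abelian Sylow $p$-subgroup of order greater than $p^2$ occurs for $S=O'N$ and $p=3$. Here $|\operatorname{Out}(S)|=2$, so $G=L\zent G$ and we are in Case~I. But all faithful characters in the principal $3$-block of $3.O'N$ have degree with $3$-part $9$ \cite{Atlas}. So the characters in $\irr{B|\lambda}$ all have the same height. By Lemma~\ref{least} they satisfy $\delta(\chi)=\delta(D)$. This is the final contradiction.
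\end{proof}

\begin{proof}[Proof of Corollary B]
Passing to the isomorphic triple of Section~\ref{secprelim}, we may assume that $N$ is central. Write $N=Z\times K$ and $\theta=\lambda\times\kappa$, where $Z$ is a $p$-group and $K$ is a $p'$-group. Let $D$ be a Sylow $p$-subgroup of $G$. Then $(1_D\times\kappa)^G$ has a constituent of $p'$-degree. Its block $B$ has defect group $D$, and $\irr{B|\lambda}\subseteq\irr{G|\theta}$. By hypothesis and Lemma~\ref{least}, $p^{h(\chi)}=e$ for all $\chi\in\irr{B|\lambda}$. So $D/Z$ is abelian by Theorem~\ref{central}.
\end{proof}

The Eaton--Moret\'o conjecture \cite{EM} asserts that the least positive height in a block equals the least $h>0$ for which a defect group has an irreducible character of degree $p^h$. Its projective version asserts that the least positive $\theta$-height in $B_\theta$ equals the least $h>0$ for which $\irr{D_\theta|\theta}$ has a character of degree $p^h\theta(1)$.

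\begin{cor}\label{corEM}
The projective version holds if $\theta$ does not extend to $D_\theta$, and also if $G/N$ is $p$-solvable. It holds for all $\theta$-blocks if and only if the Eaton--Moret\'o conjecture holds for all blocks.
\end{cor}

\begin{proof}
If $\theta$ does not extend, apply Theorem~C. Otherwise, pass to the central situation with $\lambda$ faithful. Then $e=1$ and $C=D$, and Lemma~\ref{fusion}(c) gives an $\cF$-stable extension $\mu$ of $\lambda$. As in \cite{Sa}, the map $\chi\mapsto\mu*\chi$ is a degree-preserving bijection $\irr{B|1_Z}\to\irr{B|\lambda}$. Also $\gamma\mapsto\mu\gamma$ is a degree-preserving bijection $\irr{D/Z}\to\irr{D|\lambda}$. So the assertion is the Eaton--Moret\'o conjecture for the block of $G/Z$ contained in $B$. For $p$-solvable groups this conjecture is proved in \cite{LWZZ}. The converse is the case $N=1$.
\end{proof}

\section{Theorem D}\label{secD}

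We start from a semilinear group all of whose orbits have $p'$-length. This is one of the exceptional configurations in the work of Gluck and Wolf \cite{GW}.

\begin{proof}[Proof of Theorem D]
By taking direct powers, it suffices to find an example in which the degrees in $\irr{D|\lambda}$ are $p^h$ and $p^{h+1}$ for some $h$.

Let $\FF$ be the field with $p^p$ elements, let $\sigma$ be its Frobenius automorphism, and let $\Delta=\sigma-1$. By the normal basis theorem, $\Delta$ is nilpotent with a single Jordan block. Thus $\ker\Delta=\FF_p$, and $\ker\Delta^2$ has order $p^2$ and is mapped onto $\FF_p$ by $\Delta$.

Let $K\le\FF^\times$ be the group of elements of norm $1$, of order $n=(p^p-1)/(p-1)$. Let $H=K\rtimes\langle\sigma\rangle$. Write $V_i$ for the $H$-module $\FF$ on which $\sigma$ acts naturally and $k\in K$ acts as multiplication by $k^i$. Thus $V_n=V_0$. If $0\ne v\in V_1$, then $v^{1-p}\in K$ and $K$ acts freely on the orbit of $v$. So the stabilizer $H_v$ has order $p$.

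Put $T=V_0\oplus\dots\oplus V_{n-1}$ and $Y=V_1\oplus\dots\oplus V_n$. For $x\in\FF_p$ and $v\in V_1$, define $M_{x,v}:T\to Y$ by
$$M_{x,v}(t_0,\dots,t_{n-1})=(v\Delta t_0-xt_1,\ vt_1-xt_2,\ \dots,\ vt_{n-2}-xt_{n-1},\ vt_{n-1}+x\Delta^2t_0).$$
This expression is $H$-equivariant, and it is $\FF_p$-linear both in $(x,v)$ and in $t$. So $T\rtimes H$ acts linearly on $X=\FF_p\oplus V_1\oplus Y$, with $t\in T$ acting by
$$(x,v,y)\mapsto(x,v,y+M_{x,v}t).$$
Let $U$ be the dual group of $X$, so that $\irr U=X$. Let
$$G=U\rtimes(T\rtimes H),\qquad R=UT,\qquad D=R\langle\sigma\rangle.$$
Since $H$ is faithful on $V_1$, we have $\cent GR\le R$. So $G$ is solvable and has a unique $p$-block $B$, with defect group $D$.

Let $Z_1\le U$ be the annihilator of $V_1\oplus Y$, and let $Z_2=\FF_p\le V_0\le T$. Both are central in $G$. Put $Z=Z_1\times Z_2$ and $\lambda=\lambda_1\times\lambda_2$. Here $\lambda_2\ne1$, and $\lambda_1$ is chosen so that $\irr{U|\lambda_1}$ consists of the triples $(1,v,y)$.

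Write $T_v=\ker M_{1,v}$. By Clifford theory, the characters $\rho\in\irr{R|\lambda}$ correspond $H$-equivariantly to the triples
$$(v,\ y+M_{1,v}(T),\ \nu),\qquad\text{where }\nu\in\irr{T_v|\lambda_2},$$
and $\rho(1)=|T:T_v|$. The group $T_v$ is given by the equations
$$t_i=v^i\Delta t_0\quad(1\le i<n),\qquad(v^n+\Delta)\Delta t_0=0.$$
Write $p^h=|T:Z_2|$.

Suppose that $v\ne0$. Then $v^n\in\FF_p^\times$, so $v^n+\Delta$ is invertible and $T_v=Z_2$. Hence $\rho(1)=p^h$. The cokernel of $M_{1,v}$ has order $p$, so the $p$-group $H_v$ acts trivially on it. Thus the stabilizer of $\rho$ in $H$ is $H_v$. It follows that the characters of $G$ over $\rho$ have degree $np^h$.

Suppose that $v=0$. Then $T_v=\ker\Delta^2\le V_0$, and $\rho(1)=p^{h-1}$. An element $g\in H\setminus K$ acts on $T_v$ as a non-trivial power of $\sigma$. So $[T_v,g]=Z_2$, and $g$ moves $\nu$. Thus the stabilizer of $\rho$ in $H$ lies in $K$. The characters of $G$ over $\rho$ again have degree with $p$-part $p^h$.

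So all characters in $\irr{B|\lambda}$ have height $h$. On the other hand, the characters of $D$ over $\rho$ have degree $p^h$ if $v\in\FF_p$. If $v\notin\FF_p$, then $\sigma$ moves $v$, and $\rho^D$ is irreducible of degree $p^{h+1}$.
\end{proof}

\end{document}
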